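\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\dev}{d_{\mathrm{ev}}}
\newcommand{\dch}{d_{\mathrm{ch}}}
\newcommand{\dg}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\TNIL}{TNIL}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

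\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal asymptotics and monotonicity\\ of the new supersymmetric index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the optimal rates in Mochizuki's three approximation theorems for the new supersymmetric index of a variation of pure polarized TERP structures, in any number of variables. We then study rescaling. A TERP structure which induces a nilpotent orbit never requires a ramification, so the Hertling--Sevenheck correspondence holds with no hypothesis. Along such an orbit, the sum of the $k$ largest eigenvalues of the index is monotone for every $k$.
\end{abstract}

\section{Introduction}

In \cite{M1} and \cite{M2}, Mochizuki simplified a harmonic bundle near a normal crossing divisor in three steps:
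\begin{equation}\label{eq:seq}
\fbox{wild}\Longrightarrow\fbox{tame}\Longrightarrow
\fbox{twistor nilpotent orbit}\Longrightarrow\fbox{split type}
\end{equation}
In \cite{M3} he lifted these steps to variations of polarized pure integrable twistor structures. In the presence of a real structure, these are Hertling's variations of pure polarized TERP structures \cite{He}. Such a variation carries a self-adjoint endomorphism $\cQ$, the new supersymmetric index of \cite{CFIV}. The main result of \cite{M3} says that the three steps change the eigenvalues of $\cQ$ by
\[
O\bigl(\exp(-\epsilon|z^{\bn}|)\bigr),\qquad
O\Bigl(\sum|z_i|^{\epsilon}\Bigr),\qquad
O\Bigl(\sum(-\log|z_i|)^{-\epsilon}\Bigr),
\]
respectively, for a monomial pole $z^{\bn}$ and an unspecified $\epsilon>0$. Our first aim is to find the true size of these errors. Our second is to go beyond asymptotics for the variations obtained by rescaling.

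Let $X$ be a polydisc in $\C^n$, which we shrink around the origin whenever necessary. Put $D_i=\{z_i=0\}$, $D=\bigcup_{i\le\ell}D_i$, $y_i=-\log|z_i|$ and $z'=(z_{\ell+1},\dots,z_n)$. The word \emph{variation} means a variation of polarized pure integrable twistor structures of weight $0$ on $X-D$. No real structure is assumed. Let $q_1\ge\dots\ge q_r$ be the eigenvalues of $\cQ$. For two variations $V,V^0$ of rank $r$, define two functions on $X-D$:
\[
\dev=\max_j|q_j-q^0_j|,\qquad
\dch=\max_{1\le k\le r}\bigl|\tr\cQ^k-\tr(\cQ^0)^k\bigr|.
\]
The first is the least operator distance between $\cQ$ and $\cQ^0$ over all isometries of the fibres. The second measures the difference of the characteristic polynomials.

\begin{thm}\label{thm:main}
The following estimates hold around the origin.
\begin{enumerate}
\item[(a)] Let $V$ be unramifiedly good wild with at least two irregular values, and let $V^0$ be its full reduction. Let $m(z)$ be the minimum of $|\fa(z)-\fb(z)|$ over distinct irregular values $\fa,\fb$. Then
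\[
\dev=O\bigl(m^{1/2}(\log m)^Ne^{-2m}\bigr),\qquad
\dch=O\bigl(m(\log m)^Ne^{-4m}\bigr).
\]
\item[(b)] Let $V$ be tame, and let $V^0$ be the associated sum of twisted nilpotent orbits. Let $\gamma_i\in(0,\frac12]\cup\{1\}$ be the least positive number such that $e^{2\pi\ii\gamma_i}$ is a quotient of two eigenvalues of the monodromy around $D_i$. Then
\[
\dev=O\Bigl(\sum y_i^N|z_i|^{\gamma_i}\Bigr),\qquad
\dch=O\Bigl(\sum y_i^N|z_i|^{\min(2\gamma_i,1)}\Bigr).
\]
\item[(c)] Let $V$ be an integrable twistor nilpotent orbit, and let $V^0$ be the associated orbit of split type. Then
\[
\dev=O\Bigl(\sum y_i^{-1/2}\Bigr),\qquad \dch=O\Bigl(\sum y_i^{-1}\Bigr).
\]
\end{enumerate}
Here $N\ge0$ depends on $V$, and $N=0$ if the monodromies of $V^0$ around the $D_i$ are semisimple.

Each of the six bounds, with $N=0$, is attained up to a constant factor by a variation with a real structure on a punctured disc. In (b) this holds for every possible value of $\gamma_1$.
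\end{thm}

The irregular values are defined modulo holomorphic functions, and the choice of representatives affects only the constants. For an orbit of split type, the eigenvalues of $\cQ$ depend only on $z'$ \cite[\S3.2.2]{M3}. Passing to a ramified covering and combining the three steps, we get the following.

\begin{cor}
For any good wild variation there are functions $q_j^\infty(z')$ such that $q_j-q_j^\infty=O(\sum y_i^{-1/2})$ and $\tr\cQ^k-\sum_j(q_j^\infty)^k=O(\sum y_i^{-1})$. Neither exponent can be improved.
\end{cor}

\begin{rem}
In (a) and (b) with non-semisimple monodromy, we do not determine the best power $N$ of the logarithm.
\end{rem}

We turn to rescaling. Let $V$ be an integrable twistor structure with a perfect pairing of weight $0$. The substitution $\lambda\mapsto\lambda z$ produces a family $\HS(V)$ over $\C^*_z$. As in \cite{M3}, we say that $V$ \emph{induces an HS-orbit} if this family is pure and polarized for $0<|z|<R$, for some $R$. Hertling and Sevenheck call this a nilpotent orbit.

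\begin{thm}\label{thm:HS}
Suppose that $\HS(V)$ is pure and polarized for $0<|z|<R\le\infty$.
\begin{enumerate}
\item[(a)] The connection of $V$ requires no ramification at $\lambda=0$.
\item[(b)] For every $k$, the sum $q_1+\dots+q_k$ is a non-increasing convex function of $|z|^{-2}$ on the whole interval $(R^{-2},\infty)$.
\item[(c)] We have $q_j-q_j^\infty=O\bigl((-\log|z|)^{-1}\bigr)$ as $z\to0$, and this rate is attained.
\end{enumerate}
\end{thm}

Hertling and Sevenheck conjectured that a TERP structure \emph{which requires no ramification} induces an HS-orbit if and only if it is mixed. They proved the ``if'' part and the regular singular case \cite[Theorem 9.3]{HS1}. Mochizuki proved the ``only if'' part under the same hypothesis \cite[\S8.2]{M3}. Part (a) removes the hypothesis.

\begin{cor}
An arbitrary TERP structure of weight $0$ induces an HS-orbit if and only if it is a mixed TERP structure.
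\end{cor}

In physics, $z\to0$ is the infrared limit. The largest eigenvalue $q_1$ plays the role of a $c$-function, expected to decrease along the renormalization group flow (see \cite{CV}, \cite{CFIV} and \cite[\S9]{CGV}). Part (b) proves this at every scale. We know of no earlier general proof.

There is also a consequence for spectra. Let $V$ be the Fourier--Laplace transform of a polarized variation of Hodge structure on a punctured affine line. Then $R=\infty$, and Sabbah \cite{Sa} showed that the $q_j$ tend to the roots of the spectral polynomial at infinity as $z\to\infty$, and to those of the spectral polynomial at the origin as $z\to0$. By (b), the former roots majorize the latter.

\paragraph{Earlier work}
The reductions, the norm estimates and the local comparison maps used below are Mochizuki's, and we recall them where they are needed. Convergence of the eigenvalues was also obtained by Sabbah on curves \cite{Sa}, and the tame limit was studied in \cite{HS2}. The first upper bound in Theorem \ref{thm:main} (c) follows quickly from the operator estimate in \cite[\S4.1.3]{M3}. The new points in (c) are its optimality and the second bound. When $\cU$ has simple eigenvalues, the rate $m^{1/2}e^{-2m}$ is familiar from the infrared expansion in \cite{CFIV}. Riemann--Hilbert problems with Stokes jumps were used in this setting by Dubrovin \cite{Du} and in \cite{HS1}. In \cite[Appendix B]{Sa}, Sabbah explains that good specialization properties of the rescaled module exclude ramification. Theorem \ref{thm:HS} (a) assumes only purity and polarization.

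\paragraph{Outline of this paper}
Section \ref{sec:pre} contains a perturbation lemma, which shows that off-diagonal errors affect the characteristic polynomial only to second order. In Sections \ref{sec:nil}, \ref{sec:tame} and \ref{sec:wild} we apply it to the three steps of \eqref{eq:seq}, from right to left. Section \ref{sec:ex} gives the examples proving optimality. Section \ref{sec:HS} treats HS-orbits. Section numbers of \cite{M3} refer to the arXiv version.

\section{Preliminary}\label{sec:pre}

\subsection{Variations and harmonic bundles}

By results of Hertling and Sabbah (see \cite[\S2.1.7]{M3}), a variation is the same as a harmonic bundle $(E,\dbar_E,\theta,h)$ with endomorphisms $\cU$ and $\cQ=\cQ^\dagger$ satisfying
\begin{equation}\label{eq:tt}
\dbar_E\cU=0,\quad[\theta,\cU]=0,\quad
\partial_E\cU-[\theta,\cQ]+\theta=0,\quad
\partial_E\cQ+[\theta,\cU^\dagger]=0.
\end{equation}
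The bundle $V$ is the pull back of $E$ to $\PP^1\times(X-D)$, and all norms are taken with respect to $h$. Over $\C^*_\lambda$ it has the flat connection
\[
\nabla=\partial_E+\dbar_E+\lambda^{-1}\theta+\lambda\theta^\dagger+\nabla_\lambda,\qquad
\nabla_\lambda=d_\lambda+(\lambda^{-1}\cU-\cQ-\lambda\cU^\dagger)\frac{d\lambda}{\lambda}.
\]
We put $\mu=\lambda^{-1}$ and $\varrho=|\lambda|+|\lambda|^{-1}$.

For a holomorphic function $\fa$, the rank one variation $L(\fa)$ has $\theta=d\fa$, $\cU=-\fa$ and $\cQ=0$. In a unitary frame its connection is $d+d(\lambda^{-1}\fa+\lambda\overline{\fa})$. For $\ba\in\R^\ell$, the unitary flat line bundle $L(\ba)$ has a holomorphic frame $e_{\ba}$ of norm $\prod|z_i|^{-a_i}$, and $\cU=\cQ=0$. Tensoring with either does not change $\cQ$.

\subsection{Flat sections of tame variations}

Let $T$ be a tame variation. Around the origin, $\cU$ and $\cQ$ are bounded, the residues of $\theta$ are nilpotent, and the monodromy eigenvalues have modulus one \cite[\S\S7.1, 7.2, 7.4]{M3}. By Simpson's main estimate (\cite{Si}, \cite{M1}), $\theta$ is then bounded for the Poincar\'e metric of $X-D$. In particular $|\theta(z_i\partial_i)|\le C/y_i$.

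\begin{lem}\label{lem:flat}
Let $g$ be a flat section of $T$ over a region in which $\arg\lambda,\arg z_1,\dots,\arg z_k$ lie in bounded intervals. Suppose that $g$ is single valued in $z_{k+1},\dots,z_\ell$. Then, for $|\lambda|=1$,
\[
|g|\le C(y_1+\dots+y_k)^N,
\]
with $N=0$ if the monodromies are semisimple. Moreover $|g(\lambda,z)|\le e^{C\varrho}|g(\lambda/|\lambda|,z)|$ for all $\lambda$.
\end{lem}

\begin{proof}
Since $\cU$ and $\cQ$ are bounded, the last assertion holds, and it is enough to prove the first for one $\lambda$ of modulus one. By the bound on $\theta$, radial transport in $z_i$ changes $|g|$ by at most a power of $y_i$. The function $\log|g|$ is plurisubharmonic, as it is for any flat section of a harmonic bundle (see \cite[\S4]{Si}). For $k<j\le\ell$ it is single valued in $z_j$ and grows like $O(\log y_j)$. By the maximum principle it is bounded by its values on a fixed circle $|z_j|=\mathrm{const}$. Radial transport in $z_1,\dots,z_k$ then gives the estimate. In the semisimple case, write $g$ as a sum of joint eigenvectors of the monodromies. Their norms are single valued, so the maximum principle applies in all the variables.
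\end{proof}

\subsection{A perturbation lemma}

In this subsection $X$ is a point. Let $V^0,V$ be polarized pure integrable twistor structures of weight $0$ and rank $r$. Write $\nabla^0=d+A$ in an orthonormal global frame of $V^0$, and put $M=1+|\cU^0|+|\cQ^0|$.

An \emph{approximating map} is a $C^\infty$-isomorphism $\Phi:V^0\to V$ over $\C^*$ such that $\Phi$ and $\Phi^{-1}$ are bounded. Decompose $B=\Phi^*\nabla-\nabla^0=B'+B''$ into types $(1,0)$ and $(0,1)$. Let $\cA=\{\frac12\le|\lambda|\le2\}$. Using the round metric of $\PP^1$, put
\[
\|B\|=\sup\beta+M\int_{\PP^1}\beta,\qquad \beta=|B''|+1_{\cA}\,|B'|.
\]
Suppose that $V^0=\bigoplus V^0_\alpha$ is an orthogonal decomposition into integrable twistor structures. The superscript $\dg$ denotes the block diagonal part.

\begin{lem}\label{lem:pert}
There are $c,C>0$, depending only on $r$ and on a bound for $|\cQ^0|$, such that $\|B\|\le c$ implies
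\[
\dev\le C\|B\|,\qquad \dch\le C\bigl(\|B^{\dg}\|+\|B\|^2\bigr).
\]
\end{lem}

\begin{proof}
Put $b=\|B\|$. Let $K$ be the Green right inverse of $\dbar$ on $\PP^1$, acting on each matrix entry. It is bounded from $L^\infty$ to $C^0$ and from $L^1$ to $L^1$, and $\partial K$ is bounded on $L^2$. For small $b$, the equation $u=-K(B''(1+u))$ is solved by contraction. With $u_1=-KB''$, we have
\begin{gather*}
\|u\|_\infty+\|\partial u\|_2\le Cb,\qquad \|u\|_1\le Cb/M,\\
\|\partial(u-u_1)\|_2\le Cb^2,\qquad\|u-u_1\|_1\le Cb^2/M.
\end{gather*}
Put $g=1+u$. The frame $\Phi g$ of $V$ is holomorphic on $\C^*$ and bounded with bounded inverse, so it is a global holomorphic frame. Its connection form $\widetilde A$ satisfies
\[
\widetilde A-A=g^{-1}\bigl([A,u]+B'g+\partial u\bigr)=[A,u_1]+B'+\partial u_1+O(b^2),
\]
where the remainder is measured in $L^1(\cA)$.

The mean of $-\widetilde A(\lambda\partial_\lambda)$ over $\cA$ is the matrix $\widetilde\cQ$ of $\cQ$ in this frame. Hence
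\[
\widetilde\cQ=\cQ^0+\Lambda(B)+O(b^2),
\]
where $\Lambda$ is linear and $|\Lambda(B)|\le C\|B\|$. Since $A$ is block diagonal, $\Lambda(B)^{\dg}=\Lambda(B^{\dg})$. Therefore
\[
\tr\widetilde\cQ^k-\tr(\cQ^0)^k=k\tr\bigl((\cQ^0)^{k-1}\Lambda(B^{\dg})\bigr)+O(b^2),
\]
which is the second estimate.

Put $P=\widetilde\cQ-\cQ^0$. As $\cQ^0$ is self-adjoint, the eigenvalues of $\cQ^0+\tau P$, $0\le\tau\le1$, lie in the discs of radius $|P|$ around the $q_j^0$. The number of them in each component of the union of these discs is independent of $\tau$. Thus $\dev\le2r|P|$.
\end{proof}

\subsection{The radial equation}\label{sub:rad}

Consider a variation on a punctured disc with $\theta=\cU\,dz/z$. By \eqref{eq:tt}, $\cQ$ is parallel along the circles $|z|=\mathrm{const}$. On the ray $z=e^{-t}$, let $U,Q$ be the matrices of $\cU,\cQ$ in a parallel orthonormal frame. Then \eqref{eq:tt} gives
\begin{equation}\label{eq:rad}
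\dot U=U+[Q,U],\qquad \dot Q=2[U,U^\dagger].
\end{equation}
Conversely, let $(U,Q)$ solve \eqref{eq:rad} for $t>t_0$, with $Q=Q^\dagger$. Put $t=-\log|z|$ and $\zeta=\lambda z/|z|$. Then
\begin{equation}\label{eq:radconn}
d+(\zeta^{-1}U-Q-\zeta U^\dagger)\frac{d\zeta}{\zeta}-(\zeta^{-1}U+\zeta U^\dagger)\,dt
\end{equation}
is flat and defines such a variation on the trivial hermitian bundle. Along the curves $\lambda z=\mathrm{const}$, the connection form is $-(Q+2\zeta U^\dagger)dt$, which has no pole at $\lambda=0$. The same holds at $\mu=0$ along $\mu\overline z=\mathrm{const}$. Parallel transport along these curves therefore exhibits the variation as an HS-orbit.

\section{Integrable twistor nilpotent orbit}\label{sec:nil}

\subsection{Norm estimate}

Let $(H,W,N_1,\dots,N_\ell)$ be a variation of polarized mixed integrable twistor structures of weight $0$, with parameter $z'$. Let $\TNIL(H)$ be its nilpotent orbit \cite[\S\S2.2.3, 4.1]{M3}. Over $\C_\lambda$, and also over $\C_\mu$, the bundle $\TNIL(H)$ with its connection $\nabla_\lambda$ is the pull back of $H$. The gluing is twisted by the exponential of a multiple of $\sum y_iN_i$.

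Since we may permute the coordinates, it is enough to work on
\[
Z=\{y_1\ge y_2\ge\dots\ge y_\ell\ge y_0\},
\]
where $y_0$ is a large constant. Let $W^{(i)}$ be the weight filtration of $N_1+\dots+N_i$, so that $W^{(\ell)}=W$.

\begin{prop}[{\cite[Theorem 13.25]{M1}, \cite[\S\S4.2.1, 7.4.3]{M3}}]\label{prop:norm}
Locally in $(\lambda,z')$, the bundle $H$ has a holomorphic frame $(v_j)$ compatible with all the $W^{(i)}$. Let $k_i(j)$ be the degree of $v_j$ for $W^{(i)}$. On $Z$, the metric of $\TNIL(H)$ and the diagonal metric
\[
|v_j|^2=y_\ell^{k_\ell(j)}\prod_{i<\ell}(y_i/y_{i+1})^{k_i(j)}
\]
are mutually bounded. The analogous statement holds over $\C_\mu$.
\end{prop}

\subsection{Proof of the estimates in Theorem \ref{thm:main} (c)}

Let $V=\TNIL(H)$, $H^0=\Gr^WH$ and $V^0=\TNIL(H^0)$. By \cite[\S2.4.3]{M3}, there is a $C^\infty$-isomorphism $H^0\to H$ which preserves $W$, induces the identity on $\Gr^W$, and intertwines the $N_i$. It commutes with the twisted gluing, so it gives an approximating map $\Phi:V^0\to V$ at each $z$.

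In either chart, $B$ is independent of $z_1,\dots,z_\ell$. It strictly lowers $W$. It commutes with the $N_i$, because they are flat for both connections. Write $B=\sum_{k\ge1}B_k$, where $B_k$ has degree $-k$ for the grading of $H^0$. The $N_i$ are homogeneous on $H^0$, so each $B_k$ commutes with them and preserves every $W^{(i)}$. Proposition \ref{prop:norm} now gives $\|B_k\|=O(y_\ell^{-k/2})$ on $Z$.

On $H^0$, the $N_i$ have degree $-2$, and the pairing couples $\Gr_p^W$ only with $\Gr^W_{-p}$. Hence the even and odd parts of $H^0$ give an orthogonal decomposition of $V^0$. For this decomposition, $B^{\dg}=\sum_{k\text{ even}}B_k$. Thus $\|B\|=O(y_\ell^{-1/2})$ and $\|B^{\dg}\|=O(y_\ell^{-1})$, and Lemma \ref{lem:pert} applies. \qed

\section{Reduction from tame to twistor nilpotent orbit}\label{sec:tame}

\subsection{Comparison maps}

Let $V$ be tame. Its reduction is an orthogonal sum
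\[
V^0=\bigoplus_{\ba}\TNIL(H_{\ba})\otimes L(\ba),\qquad \ba\in(-1,0]^\ell.
\]
The monodromy around $D_i$ has the eigenvalue $e^{2\pi\ii a_i}$ on the summand $\ba$. We use the frames $v_j\otimes e_{\ba}$, with $v_j$ as in Proposition \ref{prop:norm}.

In \cite[\S7.4.3]{M3}, Mochizuki constructs three isomorphisms $V^0\to V$, for some $0<\rho<\frac12$:
\begin{itemize}
\item $\Phi_0$ over $|\lambda|\le\rho$, holomorphic in $(\lambda,z)$;
\item $\Phi_\infty$ over $|\mu|\le\rho$, holomorphic in $(\mu,\overline z)$;
\item $\Phi_1$ over $\rho/2\le|\lambda|\le2/\rho$, flat for the whole connection.
\end{itemize}
On $\rho/2\le|\lambda|\le\rho$, the endomorphism $\varepsilon=\Phi_1^{-1}\Phi_0-\id$ has the following properties.
\begin{enumerate}
\item[(T1)] Its matrix entries extend holomorphically across $D$.
\item[(T2)] An entry from the summand $\bb$ to the summand $\ba$ vanishes on $D_i$ if $a_i>b_i$. It vanishes on $\bigcap D_i$ if $\ba=\bb$.
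\item[(T3)] The norm $|\varepsilon|$ is bounded on $Z$.
\end{enumerate}
Property (T2) says that $\varepsilon$ preserves the parabolic filtrations and induces zero on the graded pieces over $\bigcap D_i$. The same properties hold for $\Phi_1^{-1}\Phi_\infty-\id$, with $z$ replaced by $\overline z$ and the weights by their negatives.

\subsection{An estimate}

\begin{lem}\label{lem:series}
On $Z$ we have $|\varepsilon|=O(\sum y_i^N|z_i|^{\gamma_i})$ and $|\varepsilon^{\dg}|=O(\sum y_i^N|z_i|)$. One can take $N=0$ if the monodromies are semisimple.
\end{lem}

\begin{proof}
Let $f$ be an entry from the summand $\bb$ to the summand $\ba$. By Proposition \ref{prop:norm}, its contribution to the norm is comparable to $w|F|$, where
\[
w=\prod y_i^{p_i},\qquad F=z^{\bb-\ba}f=\sum_\nu c_\nu(\lambda,z')\,z^\nu .
\]
The exponents $p_i$ are constants, all zero in the semisimple case. By (T1) and (T2), only exponents $\nu\in\bb-\ba+\Z^\ell$ with $\nu\ne0$ and all $\nu_i\ge0$ occur. If $\nu_i>0$, then $\nu_i\ge\gamma_i$, and even $\nu_i\ge1$ when $\ba=\bb$.

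Write $F=\sum F_i$, where $F_i$ collects the terms whose first nonzero exponent is $\nu_i$. By absolute convergence, $F_i=O(|z_i|^{\gamma_i})$, and $F_i=O(|z_i|)$ when $\ba=\bb$. It remains to show that $w=O(y_i^N)$ on $Z$ whenever $F_i\ne0$.

Choose a term of $F_i$ and a point $(\lambda,z')$ with $c_\nu(\lambda,z')\ne0$. By (T3) and Cauchy's inequality on the tori $y=\mathrm{const}$, the function $w\,e^{-\nu\cdot y}$ is bounded on $Z$. Set $y_i=\dots=y_\ell=y_0$. Since $\nu_1=\dots=\nu_{i-1}=0$, we see that $\prod_{j<i}y_j^{p_j}$ is bounded for $y_1\ge\dots\ge y_{i-1}\ge y_0$. The remaining factors of $w$ are bounded by a power of $y_i$, because $y_j\le y_i$ for $j\ge i$.
\end{proof}

\subsection{Proof of the estimates in Theorem \ref{thm:main} (b)}

Let $\chi(\lambda)$ be a cut-off function equal to $1$ near $|\lambda|\le\rho/2$ and to $0$ near $|\lambda|\ge\rho$. Define $\Phi$ to be $\Phi_0$ on $|\lambda|\le\rho/2$, to be $\Phi_1(\id+\chi\varepsilon)$ on $\rho/2\le|\lambda|\le\rho$, and to be $\Phi_1$ on $\rho\le|\lambda|\le1/\rho$. Continue in the same way towards $\infty$. Since $\varepsilon\to0$, this is an approximating map.

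We have $B=0$ on $\cA$, and $B''$ is supported on the two patching annuli. On the first one,
\[
B''=(\id+\chi\varepsilon)^{-1}\varepsilon\,\dbar\chi=\varepsilon\,\dbar\chi+O(|\varepsilon|^2),
\]
and similarly on the second. The number $M$ is bounded. Lemma \ref{lem:series} gives
\[
\|B\|=O\Bigl(\sum y_i^N|z_i|^{\gamma_i}\Bigr),\qquad
\|B^{\dg}\|=O\Bigl(\sum y_i^N|z_i|+\sum y_i^{2N}|z_i|^{2\gamma_i}\Bigr).
\]
We conclude by Lemma \ref{lem:pert}. \qed

\section{Reduction from wild to tame}\label{sec:wild}

\subsection{Reduction to one level}

Let $V$ be unramifiedly good wild. The orders of the nonzero differences $\fa-\fb$ of irregular values form a totally ordered subset of $\Z^\ell_{\le0}$. Let $\bp$ be the largest one, that is, the order of the mildest pole. Number the coordinates so that $\bp\in\Z_{<0}^k\times\{0\}$. Then $m\asymp|z^{\bp}|$, and $y_i=O(\log m)$ for $i\le k$.

The full reduction is a composite of one step reductions. The step in the level $\bn$ changes the eigenvalues by $O(\exp(-\epsilon|z^{\bn}|))$ \cite[\S7.3.2]{M3}. If $\bn$ precedes $\bp$, then $|z^{\bn}|/m\to\infty$ as $z\to0$, so this error is $O(e^{-4m})$. We carry out these steps, treat each resulting summand separately, and tensor it with a suitable $L(-\fa_0)$. We may thus assume that every nonzero difference has order $\bp$, and that $|\fa|=O(m)$ for every irregular value. Then
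\[
V^0=\bigoplus_{\fa}V^0_{\fa},\qquad V_{\fa}^0=T_{\fa}\otimes L(\fa),
\]
with $T_{\fa}$ tame. In particular, $\cQ^0$ is bounded and $M=O(m)$.

\subsection{Splittings of the Stokes filtrations}

For an endomorphism $G$ of $V^0$, let $G_{\fa\fb}$ be its block in $\Hom(V^0_{\fb},V^0_{\fa})$. At a point $z$, call $G$ \emph{$\phi$-nilpotent} if $G_{\fa\fb}=0$ unless $\re\bigl((\fa-\fb)(z)e^{-\ii\phi}\bigr)>0$. Call it \emph{$\phi$-unipotent} if $G-\id$ is $\phi$-nilpotent. The $\phi$-unipotent endomorphisms form a group.

We use the following facts from \cite[\S\S5.1.2, 6.4, 7.3]{M3}. The torus of arguments $(\arg\lambda,\arg z_1,\dots,\arg z_k)$ is covered by finitely many small open boxes $S$. Let $\Omega_S\subset\C^*\times(X-D)$ be the set of points whose arguments lie in $S$.
\begin{enumerate}
\item[(W1)] There are flat isomorphisms $\Phi_S:V^0\to V$ over $\Omega_S$ which split the Stokes filtrations. Each $\Phi_S^{-1}\Phi_{S'}$ is $\arg\lambda$-unipotent.
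\item[(W2)] For fixed $z$, on the part of $\Omega_S$ near $\lambda=0$, there is a holomorphic isomorphism $\Xi_S:V^0\to V$, bounded with bounded inverse, such that $\Phi_S^{-1}\Xi_S$ is $\arg\lambda$-unipotent. The form $\Xi_S^*\nabla_\lambda-\nabla^0_\lambda$ is $\arg\lambda$-nilpotent and tends to zero as $\lambda\to0$. The same holds at $\mu=0$.
\end{enumerate}
In \cite{M3} the splittings in (W1) are flat in the variable $z$. We take them at one value of $\lambda$ and extend them by parallel transport. This is legitimate because the Stokes filtrations are $\nabla_\lambda$-flat, and those at $\lambda=0$ and $\mu=0$ agree.

If $G$ is a flat endomorphism of $V^0$, then
\begin{equation}\label{eq:block}
G_{\fa\fb}=\exp\bigl(-\lambda^{-1}(\fa-\fb)-\lambda\overline{(\fa-\fb)}\bigr)\,g_{\fa\fb},
\end{equation}
where $g_{\fa\fb}$ is a flat section of $\Hom(T_{\fb},T_{\fa})$. The modulus of the exponential is $\exp(-\varrho\re((\fa-\fb)e^{-\ii\arg\lambda}))$.

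Call $G$ \emph{moderate} if all the $g_{\fa\fb}$ are $O((\log m)^N)$ on $|\lambda|=1$, uniformly in $z$. In the semisimple case we require $N=0$. Moderateness is preserved by sums and products with a bounded number of terms, and by continuation along bounded arcs of $|\lambda|=1$. By Lemma \ref{lem:flat}, the finitely many transition maps $\Phi_S^{-1}\Phi_{S'}$ are moderate.

\subsection{Splittings on half planes}

Fix $z$ close to the origin. A $\nabla_\lambda$-flat isomorphism $\Psi:V^0\to V$ on a sector is \emph{admissible} if $\Phi_S^{-1}\Psi$ is $\arg\lambda$-unipotent wherever it is defined. The admissible isomorphisms are the splittings of a Stokes-filtered local system of exponential type on the circle, indexed by the numbers $\fa(z)$.

Call $\phi$ \emph{generic} if it is not the argument of any $(\fa-\fb)(z)$. For generic $\phi$ there is a unique admissible isomorphism $\Psi_\phi$ on the closed half plane $|\arg\lambda-\phi|\le\pi/2$. This is the classical splitting theorem; see \cite[Proposition 2.2]{HSa}.

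\begin{lem}\label{lem:half}
Let $\phi<\phi'<\phi+\pi$ be generic.
\begin{enumerate}
\item[(i)] The endomorphism $\Psi_\phi^{-1}\Psi_{\phi'}-\id$ is moderate, uniformly in $\phi$ and $\phi'$. Its block $(\fa,\fb)$ vanishes unless $\fa\ne\fb$ and $\arg(\fa-\fb)(z)\in(\phi,\phi')$.
\item[(ii)] There is $c>0$, independent of $z$ and $\phi$, such that $\Psi_\phi$ and $\Psi_\phi^{-1}$ are bounded functions of $\lambda$ on the sector $|\arg\lambda-\phi|\le c$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Choose boxes $S$ and $S'$ containing the directions $\phi-\pi/2$ and $\phi+\pi/2$. Continue $\Phi_S$ and $\Phi_{S'}$ across the half plane. Then $\Phi_S^{-1}\Phi_{S'}$ is a product of a bounded number of transition maps, so it is moderate. In the factorization
\[
\Phi_S^{-1}\Phi_{S'}=(\Phi_S^{-1}\Psi_\phi)\,(\Psi_\phi^{-1}\Phi_{S'}),
\]
the two factors are block unipotent for opposite total orders. By Gaussian elimination, in which every pivot is an identity block, the blocks of the factors and of their inverses are universal polynomials in the blocks of the product. Hence $\Phi_S^{-1}\Psi_\phi$ and its inverse are moderate. Doing the same for $\phi'$, we find that $\Psi_\phi^{-1}\Psi_{\phi'}$ is moderate.

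This endomorphism is flat and $\psi$-unipotent for all $\psi\in[\phi'-\pi/2,\phi+\pi/2]$. The two end points give the condition on the arguments.

(ii) Choose $c<\pi/4$ so that every arc $[\phi-2c,\phi+2c]$, for every $z$, lies in one box $S$. Put $G=\Xi_S^{-1}\Psi_\phi$ near $\lambda=0$. It is holomorphic and $\arg\lambda$-unipotent on this whole arc. So each nonzero off-diagonal block satisfies
\[
\re\bigl((\fa-\fb)e^{-\ii\psi}\bigr)\ge m\sin c\qquad(|\psi-\phi|\le c).
\]
Put $P=\Xi_S^*\nabla_\lambda-\nabla_\lambda^0$, so that $\nabla^0_\lambda G+PG=0$. On the ray $\lambda=\sigma^{-1}e^{\ii\psi}$, for large $\sigma$, this reads
\[
\frac{dG_{\fa\fb}}{d\sigma}=-(\fa-\fb)e^{-\ii\psi}G_{\fa\fb}+O(1)\,G_{\fa\fb}+\sum_{\fc}O(1)\,G_{\fc\fb}.
\]
The first $O(1)$ is uniform in $z$, because $\cU$ and $\cQ$ are bounded on the $T_{\fa}$. The sum involves only blocks that are closer to the diagonal. For $m$ large the first term dominates the second, and induction on the distance from the diagonal shows that $G$ is bounded as $\sigma\to\infty$. Its inverse is a polynomial in $G$. Now (W2) gives the claim at $\lambda=0$. The argument at $\mu=0$ is the same.
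\end{proof}

\subsection{Proof of the estimates in Theorem \ref{thm:main} (a)}

Divide the circle by generic directions $\phi_j$ whose gaps lie between $\frac12m^{-1/2}$ and $m^{-1/2}$. Put $\varepsilon_j=\Psi_{\phi_j}^{-1}\Psi_{\phi_{j+1}}-\id$. By Lemma \ref{lem:half} (i), at most $r^2$ of the $\varepsilon_j$ are nonzero.

On the sector $\phi_j\le\arg\lambda\le\phi_{j+1}$, every nonzero block of $\varepsilon_j$ satisfies
\[
\re\bigl((\fa-\fb)e^{-\ii\arg\lambda}\bigr)\ge m\cos(m^{-1/2})\ge m-\tfrac12 .
\]
Put $\eta=(\log m)^Ne^{-2m}$. By \eqref{eq:block} and the last assertion of Lemma \ref{lem:flat}, on this sector
\begin{equation}\label{eq:jump}
|\varepsilon_j|\le C(\log m)^Ne^{-\varrho(m-C)}\le C'\eta\,e^{-(\varrho-2)m/2}.
\end{equation}

Let $\chi_j(\arg\lambda)$ pass from $0$ near $\phi_j$ to $1$ near $\phi_{j+1}$, with $|\chi_j'|\le Cm^{1/2}$. On the $j$-th sector set
\[
\Phi=\Psi_{\phi_j}(\id+\chi_j\varepsilon_j).
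\]
These maps glue. By \eqref{eq:jump} and Lemma \ref{lem:half} (ii), $\Phi$ is an approximating map. Since $\varepsilon_j$ is flat,
\[
B=(\id+\chi_j\varepsilon_j)^{-1}\varepsilon_j\,d\chi_j.
\]
This form is strictly triangular, so $B^{\dg}=0$.

In the round metric, $|d\chi_j|\le Cm^{1/2}\varrho$. Hence $\sup|B|\le Cm^{1/2}\eta$. The support of $B$ lies in at most $r^2$ sectors of opening at most $m^{-1/2}$. With $\tau=\log|\lambda|$ we have $\varrho-2\ge\tau^2$, and the area element is comparable to $\varrho^{-2}d\tau\,d\arg\lambda$. Therefore
\[
\int_{\PP^1}|B|\le Cm^{1/2}\eta\cdot m^{-1/2}\int_{\R}e^{-m\tau^2/2}d\tau\le C'm^{-1/2}\eta .
\]
Since $M=O(m)$, we get $\|B\|=O(m^{1/2}\eta)$. Lemma \ref{lem:pert} gives $\dev=O(m^{1/2}\eta)$ and $\dch=O(m\eta^2)$. \qed

\section{Examples}\label{sec:ex}

We prove the optimality statement of Theorem \ref{thm:main}. Here $n=\ell=1$ and $y=-\log|z|$. Pulling back by a coordinate function shows that each term in the sums of (b) and (c) is also needed in several variables.

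\subsection{Examples induced by flat sections}

Let $F=F^1\oplus F^0$ be a polarized complex variation of Hodge structure of rank two, with $\theta:F^1\to F^0\otimes\Omega^1$. Let $s=s_1+s_0$ be a single valued flat section. Let $E=F\oplus\C e$, where $\C e$ is the trivial harmonic bundle and $|e|=1$. Write $\pi_1$ for the orthogonal projection onto $F^1$, and $v^*=h(\cdot,v)$.

\begin{lem}
The endomorphisms
\[
\cU=-s_0\otimes e^*,\qquad
\cQ=\pi_1+e\otimes e^*+s_1\otimes e^*+e\otimes s_1^*
\]
make $E$ a tame variation. The eigenvalues of $\cQ$ are $0$ and $1\pm|s_1|$.
\end{lem}

\begin{proof}
The flatness of $s$ means
\[
\partial s_1=0,\quad\dbar s_0=0,\quad\partial s_0=-\theta s_1,\quad\dbar s_1=-\theta^\dagger s_0.
\]
Thus $\cU$ is holomorphic. It commutes with $\theta$, since $\theta s_0=0$. Moreover
\begin{gather*}
\partial\cU=\theta s_1\otimes e^*,\qquad[\theta,\cQ]=\theta+\theta s_1\otimes e^*,\\
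\partial\cQ=-e\otimes(\theta^\dagger s_0)^*=-[\theta,\cU^\dagger].
\end{gather*}
This proves \eqref{eq:tt}. The variation is tame because $\theta$ is nilpotent, and the eigenvalues are read off from the formula for $\cQ$.
\end{proof}

We describe $F$ by a flat hermitian form of signature $(1,1)$ on $\C^2$ and a multivalued holomorphic positive vector $\omega$ spanning $F^1$. Then $|s_1|^2=|\langle s,\omega\rangle|^2/\langle\omega,\omega\rangle$, and $\tr\cQ^2=2+2|s_1|^2$.

\paragraph{Unipotent monodromy}
Take the form $2\re(x_1\overline x_2)$, $\omega=(-\log z,1)$ and $s=(1,0)$. The monodromy is unipotent and fixes $s$, and $|s_1|^2=1/(2y)$. So $\cQ$ has the eigenvalues $0$ and $1\pm(2y)^{-1/2}$, and $\tr\cQ^2=2+1/y$. By part (b), the associated nilpotent orbit has the same behaviour up to $O(y^N|z|)$. The orbit of split type has constant eigenvalues. Hence both bounds in (c) are attained.

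\paragraph{Semisimple monodromy}
Take the form $|x_1|^2-|x_2|^2$, $\omega=(1,z^\gamma)$ and $s=(0,1)$, where $0<\gamma\le\frac12$. We choose the diagonal unitary monodromy that fixes $s$ and preserves $F^1$. Then $\gamma_1=\gamma$ and $|s_1|^2=|z|^{2\gamma}/(1-|z|^{2\gamma})$. The index of $V^0$ has constant eigenvalues, because the monodromy is semisimple. Thus $\dev\asymp|z|^\gamma$ and $\dch\asymp|z|^{2\gamma}$.

For $\gamma_1=1$, take $\omega=(1,z)$, trivial monodromy and $s=(1,1)$. Then $|s_1|^2=|1-z|^2/(1-|z|^2)$, and $\dev\asymp\dch\asymp|z|$ along the real axis. Hence both bounds in (b) are attained.

\subsection{The sinh-Gordon example}

In \eqref{eq:rad}, take
\[
U=e^t\begin{pmatrix}0&e^{-v}\\ e^{v}&0\end{pmatrix},\qquad Q=\diag(q,-q).
\]
The equations become $q=-\dot v/2$ and $\ddot v=8e^{2t}\sinh2v$. With $x=4e^t$, the latter is
\[
v''+v'/x=\tfrac12\sinh2v.
\]
It has real solutions with $v\sim cK_0(x)$ and $v'\sim-cK_1(x)$ as $x\to\infty$, where $c>0$ and $K_0,K_1$ are the Bessel functions \cite{MTW}. The irregular values are $\pm1/z$, so $m=2e^t$ and $x=2m$. Consequently $q\asymp m^{1/2}e^{-2m}$.

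The summands of $V^0$ have rank one, so their indices are constant by \eqref{eq:tt}. They are zero because $q\to0$. Hence $\dev\asymp m^{1/2}e^{-2m}$ and $\dch\asymp me^{-4m}$.

\subsection{Real structures}

Let $\overline V$ be the conjugate of $V$ under $\lambda\mapsto1/\overline\lambda$. Its index has the eigenvalues $-q_j$. The sum $V\oplus\overline V$ has a real structure compatible with the polarization. In each example above it has errors of the same order as $V$, and the same $m$.

To keep $\gamma_1=\gamma$ in the semisimple example, first tensor $V$ with some $L(\ba)$ so that its monodromy eigenvalues become $e^{\pm\pi\ii\gamma}$. This completes the proof of Theorem \ref{thm:main}.

\section{An application to HS-orbit}\label{sec:HS}

\subsection{Preliminary}

The family $\HS(V)$ is the pull back of $V$ by $\lambda z$ over $\C_\lambda$ and by $\mu\overline z$ over $\C_\mu$, glued by parallel transport \cite[\S8.1.4]{M3}. This construction needs no assumption on ramification.

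Suppose that it is pure and polarized for $0<|z|<R$. Let $U_0$ be the leading coefficient of the connection of $V$ at $\lambda=0$. In a frame pulled back from the fibre of $V$ at $0$, we have
\[
\cU=U_0/z,\qquad\theta=U_0\,dz/z^2=\cU\,dz/z.
\]
So Subsection \ref{sub:rad} applies. Also, the harmonic bundle is unramifiedly good wild whatever the formal type of $V$ may be. Its irregular values are $-u/z$, where $u$ runs over the eigenvalues of $U_0$.

\subsection{Proof of Theorem \ref{thm:HS} (b) and (c)}

For such a harmonic bundle, $[\theta,\theta^\dagger]$ is bounded for the Poincar\'e metric \cite[\S6.2]{M3}. Thus $\dot Q=2[U,U^\dagger]=O(t^{-2})$, and $Q$ converges with error $O(t^{-1})$. The solution
\[
U=\frac1{2t}\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
Q=\Bigl(\frac12+\frac1{2t}\Bigr)\diag(1,-1)
\]
of \eqref{eq:rad} shows that this rate is attained. This proves (c).

Differentiating \eqref{eq:rad} gives
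\[
\ddot Q-2\dot Q=2\bigl([U^\dagger,[U,Q]]+[U,[U^\dagger,Q]]\bigr).
\]
In the variable $\sigma=e^{2t}=|z|^{-2}$, the left hand side is $4\sigma^2\,d^2Q/d\sigma^2$. Fix $\sigma_0$, and choose the orthonormal frame so that $Q(\sigma_0)=\diag(q_1,\dots,q_r)$. Let $\Pi$ be the constant projection onto the first $k$ vectors. At $\sigma_0$,
\begin{align*}
\frac{d^2}{d\sigma^2}\tr(\Pi Q)
&=\frac1{2\sigma_0^2}\tr\bigl([U,\Pi]^\dagger[U,Q]+[U^\dagger,\Pi]^\dagger[U^\dagger,Q]\bigr)\\
&=\frac1{\sigma_0^2}\sum_{i\le k<j}(q_i-q_j)\bigl(|U_{ij}|^2+|U_{ji}|^2\bigr)\ \ge\ 0.
\end{align*}

By Ky Fan's inequality, $\kappa=q_1+\dots+q_k\ge\tr(\Pi Q)$ for all $\sigma$, with equality at $\sigma_0$. So the continuous function $\kappa$ is touched from below, at every point, by a smooth function with non-negative second derivative at that point. Such a function is convex. Indeed, for $\epsilon>0$, the difference between $\kappa+\epsilon\sigma^2$ and an affine function has no interior local maximum. Since $\kappa$ is bounded as $\sigma\to\infty$, it is also non-increasing. This proves (b). \qed

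\subsection{Proof of Theorem \ref{thm:HS} (a)}

\begin{lem}\label{lem:reg}
Let $T$ be a tame variation on a punctured disc with $\theta=\cU\,dz/z$. Fix $z=e^{-t_0}$. Every nonzero $\nabla_\lambda$-flat section $s$ satisfies $\log|s|=O(|\log|\lambda||)$ as $\lambda\to0$ along any ray.
\end{lem}

\begin{proof}
The matrices $U$ and $Q$ are bounded for $t\ge t_0$. Let $t_1>t_0$. We transport $s$ from $(\lambda,t)=(e^{\ii\phi},t_0)$ to $(e^{\ii\phi},t_1)$ with $\lambda$ fixed. We then return to $t=t_0$ along the curve $\lambda=e^{\ii\phi+t-t_1}$.

By \eqref{eq:radconn}, the connection form is $-(\lambda^{-1}U+\lambda U^\dagger)dt$ on the first path, where $|\lambda|=1$. It is $-(Q+2\lambda U^\dagger)dt$ on the second, where $|\lambda|\le1$. Both are bounded, so $\log|s|$ changes by $O(t_1-t_0)$. The total path ends at $\lambda=e^{\ii\phi+t_0-t_1}$, and it is homotopic to the radial segment at $t=t_0$.
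\end{proof}

Let $\bigoplus T_{\fa}\otimes L(\fa)$ be the full reduction of $\HS(V)$. At $\lambda=0$, its summands are the generalized eigenbundles of $\theta$, with the restrictions of $\theta$ and $\cU$ \cite[\S\S6.4, 7.3]{M3}. The relation $\theta=\cU\,dz/z$ also holds on $L(-\fa)$, because $\fa$ is a multiple of $1/z$. Hence it holds on each $T_{\fa}$, and Lemma \ref{lem:reg} applies.

Fix a small $z>0$ and a generic ray $\arg\lambda=\phi$. All differences of irregular values have order $-1$. So, by Lemma \ref{lem:half} (ii), on this ray $\HS(V)$ is flatly isomorphic to its full reduction, by a map which is bounded with bounded inverse. (If there is only one irregular value, the two coincide.) It follows that every nonzero flat section $s$ on the ray satisfies
\[
\log|s|=-\re\bigl(\fa(z)/\lambda\bigr)+O(|\log|\lambda||)\qquad(\lambda\to0)
\]
for some irregular value $\fa$.

Now let $f\in\lambda^{-1/d}\C[\lambda^{-1/d}]$ be an exponential factor of the fibre of $\HS(V)$ over $z$. By the Hukuhara--Turrittin theorem, on every ray there is a flat section with $\log|s|=\re f+O(|\log|\lambda||)$. There are only finitely many $\fa$. So for one of them, $\re(f+\fa(z)/\lambda)=O(|\log|\lambda||)$ on infinitely many rays. This forces $f=-\fa(z)/\lambda$.

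Thus the fibre over $z$ requires no ramification. Over $\C_\lambda$ this fibre is the pull back of $V$ by $\lambda\mapsto\lambda z$, so $V$ requires no ramification either. \qed

\end{document}
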